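\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\new theorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newenvironment{proof}{\noindent{\it Proof\/}:}{\par\noindent $\Box$\par}
\newcommand{\G}{\Gamma}

\begin{document}

\title{\bf Grassmann graphs and bilinear forms graphs\\ from their Leonard systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ denote a distance-regular graph with the intersection numbers of
the Grassmann graph $J_q(d+e,d)$ or the bilinear forms graph $H_q(d,e)$,
where $d\le e$. We show that there is an absolute constant $d_0$ such that
$\G$ is isomorphic to this graph whenever $d\ge d_0$ and $e\ne d+1$. For
large diameter this settles the uniqueness problem for $H_q(d,d)$,
$H_q(d,d+2)$, $H_2(d,d+3)$ and $J_q(2d+2,d)$. The exception $e=d+1$ is
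needed because of the twisted Grassmann graphs. For $e=d+1$ and $d\ge d_0$
we show that any graph other than the expected one has an edge that lies
in $q+1$ large cliques. Our main tool is a theorem which restricts a large
maximal clique, asymptotically, to one of two sizes. Its proof combines the
$Q$-polynomial property with the Schur product theorem.
\end{abstract}

\section{Leonard systems and distance-regular graphs}

Throughout, $q$ is a prime power, $d\le e$ are positive integers, and
$[i]=(q^i-1)/(q-1)$. We start with the graphs that concern us.

\begin{definition}
The {\it Grassmann graph} $J_q(d+e,d)$ has as vertices the $d$-dimensional
subspaces of $\mathbb F_q^{d+e}$, two being adjacent when they meet in
dimension $d-1$. The {\it bilinear forms graph} $H_q(d,e)$ has as vertices
the $d\times e$ matrices over $\mathbb F_q$, two being adjacent when their
difference has rank one.
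\end{definition}

\noindent Both graphs are distance-regular, with diameter $d$ and
intersection numbers
\begin{equation}\label{eq:array}
b_i=\alpha([d]-[i])([e]-[i]),\qquad c_i=[i](1+\alpha[i-1]).
\end{equation}
Here $\alpha=q$ for $J_q(d+e,d)$ and $\alpha=q-1$ for $H_q(d,e)$. In
either case we call the graph the {\it standard graph} for
(\ref{eq:array}).

\medskip
\noindent Here is some background. A $Q$-polynomial distance-regular graph
affords a Leonard system on the primary module of its subconstituent
algebra. This system and the intersection numbers determine each other
\cite{TerII}. The Leonard systems are classified, and their natural bases
and transition matrices are computed in \cite{Ter24}. What the linear
algebra leaves open is which graphs afford a given system. This is the
combinatorial half of Bannai's problem of classifying the $P$- and
$Q$-polynomial association schemes of large diameter \cite{BI},
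\cite[Section 18]{DKT}.

\medskip
\noindent For (\ref{eq:array}) with $d\ge3$ the following is known.
Building on work of Ray-Chaudhuri and Sprague \cite{RCS}, Sprague
\cite{Spr}, Huang \cite{Hua} and Cuypers \cite{Cuy}, Metsch
\cite{MetG,MetB} showed that the standard graph is the only one, except
possibly in these cases:

\medskip
\centerline{\begin{tabular}{c|l}
$\alpha$ & cases left by Metsch\\ \hline
$q$ & $e\le d+1$;\quad $e=d+2$ and $q\le3$;\quad $e=d+3$ and $q=2$\\
$q-1$ & $e\le d+2$;\quad $e=d+3$ and $q=2$
\end{tabular}}

\medskip
\noindent Van Dam and Koolen \cite{DK} found a second graph for
$\alpha=q$, $e=d+1$, the twisted Grassmann graph. Gavrilyuk and Koolen
proved uniqueness for $H_2(d,d)$ \cite{GKB}, and for $J_q(2d,d)$ with
$d\ge9$ \cite{GKG}. Koolen, Lv and Gavrilyuk treated $J_2(2d+3,d)$
\cite{KLG}. To our knowledge the other cases are open. See \cite{LK,TW}
for recent related work. We prove the following.

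\begin{theorem}\label{thm:main}
There is an absolute constant $d_0$ with the following property. Let $\G$
denote a distance-regular graph with the intersection numbers
(\ref{eq:array}), where $\alpha\in\{q-1,q\}$ and $e\ge d\ge d_0$. If
$e\ne d+1$, then $\G$ is isomorphic to the standard graph.
\end{theorem}

\noindent Call a clique {\it large} when it is maximal and has more than
$\alpha[d]/2$ vertices.

\begin{theorem}\label{thm:main2}
With the notation of Theorem \ref{thm:main}, assume $e=d+1$. Then either
$\G$ is isomorphic to the standard graph, or some edge of $\G$ lies in
exactly $q+1$ large cliques.
\end{theorem}

\noindent The paper is arranged as follows. In Section 3 we find the large
cliques by the methods of Bose and Laskar \cite{BL} and Hoffman
\cite{Hof}, together with the Terwilliger polynomial \cite{GKT}. Such a
combination was used before in \cite{GKG,KLG}. It shows that a large
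clique has between roughly $\alpha[d]$ and $\alpha[e]$ vertices. When $e$
is close to $d$, the difficulty is to exclude the sizes in between. We do
this in Sections 4 and 5, which contain the main new argument. In Section
6 we pass from asymptotic to exact statements. In Sections 7 and 8 we
identify the bilinear forms graph by means of Sprague's theorem on nets,
as Huang did in \cite{Hua}.

\section{Conventions and preliminaries}

Suppose that Theorem \ref{thm:main} or \ref{thm:main2} is false. Then
there is a sequence of counterexamples with $d\to\infty$, along which $q$
may vary. By \cite{MetG,MetB,GKG} we may assume that $d\le e\le d+3$, and
that $e>d$ if $\alpha=q$. From now on $\G$ is a member of this sequence.

\medskip
\noindent {\it Our asymptotic notation is relative to powers of $q$.} We
write $O(T)$ for a quantity of absolute value at most $q^CT$, where $C$ is
an absolute constant. We write $O_j(T)$ when $C$ may depend on a fixed
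integer $j$. We write $o(T)$ for a quantity which, for each fixed $N$, has
absolute value at most $q^{-N}T$ once $d$ is large. All estimates are
uniform in the vertices and cliques involved, and $a\approx b$ means
$a=(1+o(1))b$. Observe that a quantity which is $O(q^{-j/2})+o(1)$ for
every fixed $j$ is $o(1)$.

Let $X$ be the vertex set, $\partial$ the distance, $A_i$ the distance
matrices, and $A=A_1$. Let $\G_i(x)$ be the set of vertices at distance
$i$ from $x$, with $\G(x)=\G_1(x)$ and $k_i=|\G_i(x)|$. For
$\partial(x,w)=i$ put $C(x,w)=\G(x)\cap\G_{i-1}(w)$. Set
$$m=\alpha[d],\qquad \beta=\alpha[e],\qquad \rho=q^{e-d},\qquad
p_i=1+\alpha[i].$$
Then $1/m=o(1)$, $\beta\approx\rho m$, and
$$k=b_0=\beta m/\alpha,\qquad c_{i+1}=[i+1]p_i,\qquad
a_i+c_i=[i](\beta+m-\alpha[i]).$$
For fixed $i$ we have $b_i\approx k$. We use these known facts.

\begin{enumerate}
\item[(F1)] \cite[Section 8.4]{BCN} The eigenvalues other than $k$ lie
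between $-[d]$ and $\theta_1=b_1/q-1$. The graph is $Q$-polynomial, with
$E_1$ the primitive idempotent for $\theta_1$. The $(x,y)$ entry of $E_1$
is an affine function of $q^{-\partial(x,y)}$. The rank of $E_1$ is
$[d+e]-1$ if $\alpha=q$, and $k$ if $\alpha=q-1$.
\item[(F2)] \cite[Section 4.4]{BCN} A clique has at most $\beta+1$
vertices. If it has $\beta+1$, then an outside vertex has $0$ or
$\alpha+1$ neighbours in it.
\item[(F3)] (The balanced set condition \cite{TerB}.) For $x\ne v$, the
vector $\sum_{u\in C(x,v)}E_1u-\sum_{u\in C(v,x)}E_1u$ is a multiple of
$E_1x-E_1v$. Here vertices are identified with standard basis vectors.
\item[(F4)] (The Terwilliger polynomial \cite[Section 4]{GKT}.) Let $B$ be
the identity plus the adjacency matrix of the graph induced on $\G(y)$. On
the vectors with sum zero, the eigenvalues of $B$ lie in
$[-q,0]\cup[m-\alpha,\beta-\alpha]$. The row sums of $B$ equal
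$a_1+1=\beta+m-\alpha$.
\end{enumerate}

\begin{lemma}\label{lem:kernel}
Let $K$ be the matrix with $(x,y)$ entry $q^{-\partial(x,y)}$, and let $J$
be the all-ones matrix. Then $K=\kappa E_1+\kappa'J$, where
$0<\kappa=O(|X|/m^2)$ and $0<\kappa'=O(1/m)$.
\end{lemma}

\begin{proof}
The entries of $E_1$ are $|X|^{-1}({\rm rank}\,E_1)(1-\lambda+\lambda
q^{-\partial})$, where $1-\lambda+\lambda/q=\theta_1/k$. Since
$0<1/q-\theta_1/k=O(1/m)$, we have $0<\lambda-1=O(1/m)$. Now solve for
$K$.
\end{proof}

\noindent So there are unit vectors $\hat x$ $(x\in X)$ with
$\langle\hat x,\hat y\rangle=q^{-\partial(x,y)}$, and they satisfy (F3)
with $\hat u$ in place of $E_1u$. For a clique $Q$ put
$\bar Q=|Q|^{-1}\sum_{x\in Q}\hat x$.

\begin{lemma}\label{lem:sphere}
Let $F$ be a product of three functions on $X$, each in the column space
of $K$, and let $x\in X$. There is a polynomial $\pi$ of degree at most
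$3$ such that $F$ has mean $\pi(q^{-i})$ on $\G_i(x)$ for $0\le i\le d$.
\end{lemma}

\begin{proof}
By the $Q$-polynomial property $F=\sum_{l\le3}E_lF$. The mean of $E_lF$ on
$\G_i(x)$ is $(E_lF)(x)$ times the $i$th cosine of $E_l$. That cosine is a
polynomial of degree $l$ in the $i$th dual eigenvalue, and hence in
$q^{-i}$.
\end{proof}

\section{Large cliques}

For a maximal clique $Q$ put $c_Q=|Q|-1$. A vertex $z\notin Q$ is
nonadjacent to some vertex of $Q$, so it has at most $c_2$ neighbours in
$Q$. In particular two maximal cliques share at most $c_2$ vertices.

\begin{lemma}\label{lem:gap}
Let $Q$ denote a maximal clique, $c=c_Q$, and $y\in Q$. Then
\begin{equation}\label{eq:mean}
\sum_{z\in\G(y)\setminus Q}\bigl(|\G(z)\cap Q|-\alpha-1\bigr)
=(c-m)(\beta-c).
\end{equation}
Moreover either $c=O(1)$ or $c\ge m-O(1)$.
\end{lemma}

\begin{proof}
There are $c(a_1+1-c)$ edges between $Q\setminus\{y\}$ and the $k-c$
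vertices of $\G(y)\setminus Q$. This gives (\ref{eq:mean}). Let $\chi$ be
the characteristic vector of $Q\setminus\{y\}$ in $\G(y)$. By (F4),
$$(m-\alpha)c^2=(m-\alpha)\chi^tB\chi\le\|B\chi\|^2\le c^3+c_2c(a_1+1).$$
So $c(m-\alpha-c)\le c_2(a_1+1)=O(m)$, and the last assertion follows.
\end{proof}

\begin{lemma}\label{lem:cover}
An edge $xy$ lies in $O(1)$ large cliques, and these contain all but
$O(1)$ of the common neighbours of $x,y$. Consequently
$\sum c_Q=\beta+m+O(1)$, the sum being over these cliques.
\end{lemma}

\begin{proof}
The first assertion holds since $a_1=O(m)$ and two maximal cliques share
$O(1)$ vertices. Let $z_1,\ldots,z_s$ be a coclique of maximum size in
$\G(x)\cap\G(y)$. An induced star with $s$ leaves has eigenvalue
$-\sqrt s$, so $s\le(q+1)^2$ by (F4). Only $O(1)$ vertices are adjacent to
two of the $z_i$. By the maximality of $s$, the vertices of
$\G(x)\cap\G(y)$ adjacent to $z_i$ and to no other $z_l$ form a clique
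with $x,y,z_i$. Extend these $s$ cliques to maximal ones and apply Lemma
\ref{lem:gap}.
\end{proof}

\noindent Fix $y$. Let $N$ be the incidence matrix of $\G(y)$ with the
$O(m)$ large cliques through $y$, and define
$$R=R^y=NN^t-B.$$
For $x,x'\in\G(y)$ equal or adjacent, $R_{xx'}+1$ is the number of large
cliques containing $y,x,x'$. The other entries of $R$ are $0$. By Lemma
\ref{lem:cover} we have $\|R\|=O(1)$, so $\|N\|^2=O(m)$.

\begin{lemma}\label{lem:R}
Let $f$ denote an integer vector on $\G(y)$ with $\|f\|=O(1)$. Then
$0\le f^tRf\le q\|f\|^2$. Each edge lies in at least $2$ and at most $q+1$
large cliques.
\end{lemma}

\begin{proof}
Write $N^tN=D+W$, with $D={\rm diag}(c_Q)$. The entries of $W$ are $O(1)$.
Put $\xi=D^{-1}N^tf$ and $f'=f-N\xi$. The vector $\xi$ has $O(1)$ nonzero
entries, each $O(1/m)$. So $f-f'$ and $N^tf'=-W\xi$ have norm
$O(m^{-1/2})$. It follows that
$$f'^tBf'=-f^tRf+o(1),\qquad \|Bf'\|=O(1).$$
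By (F4), $-q\|f'\|^2\le f'^tBf'\le\|Bf'\|^2/(m-\alpha)=o(1)$. As $f^tRf$
is an integer, the inequalities follow. In particular $R_{xx}\le q$, so an
edge lies in at most $q+1$ large cliques. It lies in at least two by (F2)
and Lemma \ref{lem:cover}.
\end{proof}

\section{The levels around a large clique}

In this section and the next we fix a large clique $Q$ and write $c=c_Q$.

\begin{definition}
The {\it level} of $w\in X$ is $\max_{x\in Q}\partial(w,x)-1$. Let $L_j$
be the set of vertices of level $j$. For $w\in L_j$ put
$\psi(w)=|Q\cap\G_j(w)|$. Let $f_j$ be the function equal to $\psi-p_j$ on
$L_j$ and to $0$ elsewhere.
\end{definition}

\noindent Thus $L_0=Q$, and $L_1$ contains the vertices at distance $1$
from $Q$. We allow $\psi(w)=0$. Adjacent vertices have levels that differ
by at most one. Let $w\in L_j$ with $j$ fixed, and pick $x\in Q$ at
distance $j+1$ from $w$. Using the pair $x,w$ we see that
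$\psi(w)\le c_{j+1}$, and that $w$ has $O_j(1)$ neighbours in $L_{j-1}$
and $O_j(m)$ neighbours in $L_j$. Also
\begin{equation}\label{eq:centre}
\langle\bar Q,\hat w\rangle=q^{-j-1}+O_j(1/m).
\end{equation}
The vertex $w$ is at distance $j+1$ from both ends of at least half the
edges of $Q$. So for any function $\varphi\ge0$ there are distinct
$x,y\in Q$ with
\begin{equation}\label{eq:avg}
\sum_{L_j}\varphi\le2\sum_{\G_{j+1}(x)\cap\G_{j+1}(y)}\varphi .
\end{equation}

\begin{lemma}\label{lem:counts}
For fixed $j\ge1$ we have, with constants independent of $j$,
$$|L_j|=O(q^{-j}mk_j),\qquad \sum f_j=O(mk_j),\qquad
\|f_j\|^2=O(q^jmk_j).$$
For fixed $j\ge0$ and $w\in L_j$, all but $O_j(m^2)$ vertices $z\in L_1$
satisfy $\partial(w,z)=j+2$, and the others satisfy $\partial(w,z)<j+2$.
\end{lemma}

\begin{proof}
By (\ref{eq:avg}), $|L_j|\le2k_{j+1}a_{j+1}/k\le2k_j(\beta+m)/p_j$. Double
counting gives $\sum_{L_j}\psi\le|Q|k_j$ and
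$\sum_{L_j}\psi(\psi-1)\le|Q|^2k_ja_j/k$. The three estimates follow.

Clearly $\partial(w,z)\le j+3$. If equality held, then all but $O_j(1)$
vertices of $Q$ would lie in $\G_{j+1}(w)\cap\G_2(z)$, which has only
$O_j(1)$ elements. So $\partial(w,z)\le j+2$. Now consider a walk of
length at most $j+1$ from $w$ to $L_1$, with $a$ steps that raise the
level and $b$ steps that keep it. Then $2a+b\le2$. So there are
$O_j(k^am^b)=O_j(m^2)$ such walks.
\end{proof}

\begin{lemma}\label{lem:down}
For fixed $j\ge1$, a vertex $v\in L_{j+1}$ has exactly
$q^j\psi(v)+[j]p_{j+1}$ neighbours in $L_j$. Moreover
$Af_j=[j]p_jf_{j+1}$ on $L_{j+1}$.
\end{lemma}

\begin{proof}
Let $n$ be the number of these neighbours. Put $i=j+1$, and pick $x\in Q$
at distance $i+1$ from $v$. By (F3),
$$\sum_{u\in C(x,v)}\hat u-\sum_{u\in C(v,x)}\hat u=\xi(\hat x-\hat v)$$
for a scalar $\xi$. The inner product with $\hat x$ gives $\xi=q[i-1]p_i$.
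In $C(x,v)$ there are $\psi(v)$ vertices of level $0$, and the rest have
level $1$. In $C(v,x)$ there are $n$ vertices of level $i-1$, and the rest
have level $i$. Take the inner product with $\bar Q$, use
(\ref{eq:centre}), and multiply by $q^{i+1}/(q-1)$. We get
$$c_{i+1}[i-1]+q^{i-1}\psi(v)-n=\xi[i]+o(1).$$
Both sides are integers apart from the error term, so
$n=q^{i-1}\psi(v)+[i-1]p_i$.

Counting geodesics from $v$ to $Q\cap\G_{j+1}(v)$, we find that $\psi$
sums to $c_{j+1}\psi(v)$ over these $n$ neighbours. Therefore
$(Af_j)(v)=c_{j+1}\psi(v)-p_jn=[j]p_j(\psi(v)-p_{j+1})$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $h$ denote a real function on $X$ with $Ah=\vartheta h$, such that
$h=O_j(1)$ on $L_j$ for each fixed $j$. Put
$H_j=(mk_j)^{-1}\sum f_jh$. Then for each fixed $j\ge1$,
$$H_j=[j](\vartheta/k)^{j-1}H_1+o(1).$$
\end{lemma}

\begin{proof}
We have $\vartheta\sum f_jh=\sum(Af_j)h$. The function $Af_j$ is $O_j(m)$
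on $L_j$ and $O_j(m^2)$ on $L_{j-1}$. By Lemma \ref{lem:counts} these two
levels contribute $O_j(m^2k_j)$ to the sum. By Lemma \ref{lem:down} the
level $L_{j+1}$ contributes $[j]p_j\sum f_{j+1}h$. Divide by $kmk_j$, and
use $k_{j+1}\approx kk_j/([j+1]p_j)$ and $H_{j+1}=O_j(1)$. The result is
$(\vartheta/k)H_j=([j]/[j+1])H_{j+1}+o(1)$.
\end{proof}

\begin{corollary}\label{cor:mass}
We have $\sum f_1=o(m^3)$.
\end{corollary}

\begin{proof}
Take $h=1$. By Lemma \ref{lem:counts}, $H_j=O(1)$ uniformly in $j$. So
$H_1=O(q^{-j})+o(1)$ for every fixed $j$.
\end{proof}

\section{The two sizes of a large clique}

Our goal in this section is the following result.

\begin{theorem}\label{thm:conc}
We have $(c-m)(\beta-c)=o(m^2)$ and $\|f_1\|^2=o(m^3)$.
\end{theorem}

\noindent Let $g$ be the function on $L_1$ obtained by subtracting from
$\psi$ its mean, and extend $g$ by zero to $X$. Since
$|L_1|\ge|Q|(k-c)/c_2$, Corollary \ref{cor:mass} gives $g=f_1+o(1)$ on
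$L_1$. We will bound $g^tA_2g$ from above and from below. Put
$$h=k^{-1}Kg.$$
Since $\sum g=0$, Lemma \ref{lem:kernel} gives $Ah=\theta_1h$. For
$w\in L_j$ we may write
$kh(w)=\sum_zg(z)(q^{-\partial(w,z)}-q^{-j-2})$. So by Lemma
\ref{lem:counts}, $h=O_j(1)$ on $L_j$.

\begin{lemma}\label{lem:decay}
For fixed $j\ge1$ we have $\sum_{L_j}h^2=O(q^{-2j}mk_j)$, with a constant
independent of $j$.
\end{lemma}

\begin{proof}
We have $h(w)=\langle\zeta,\hat w\rangle$, where
$\zeta=k^{-1}\sum g(z)\hat z$. Moreover
$\|\zeta\|^2=k^{-1}\sum gh=O(m)$ and $\sum_Xh^2=\kappa\|\zeta\|^2$. Thus
$h^2=O(m)$ everywhere, and the mean of $h^2$ on $X$ is $O(1/m)$.

Choose $x,y\in Q$ as in (\ref{eq:avg}) for $\varphi=h^2$, and define
$$F(w)=\bigl(q^{1-\partial(w,y)}-q^{-\partial(w,x)}\bigr)h(w)^2\ \ge0 .$$
Let $\pi$ be the polynomial of Lemma \ref{lem:sphere} for $F$ and $x$. We
collect four pieces of information about $\pi$.

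First, $\pi(1)=F(x)=0$. Next let $i\in\{1,2\}$. On $\G_i(x)$ the function
$F$ vanishes except at the vertices within distance $i$ of $y$. These form
a proportion $(a_i+c_i)/k=O(1/m)$ of $\G_i(x)$, and they have level at
most $2$. So $\pi(q^{-1})$ and $\pi(q^{-2})$ are $O(1/m)$. Finally, for
every fixed $l$, we separate the vertices within distance $l$ of $y$ and
find that the mean of $F$ on $X$ is at most
$$O(q^{-l}/m)+O(m)(k_0+\cdots+k_l)/|X|.$$
As $|X|\ge k_{l+2}$, this mean is $o(1/m)$.

The same mean equals $\sum_ik_i\pi(q^{-i})/|X|$. We have
$\sum_ik_iq^{-i}/|X|=\kappa'=O(1/m)$. So the mean differs from $\pi(0)$ by
$O(1/m)$ times the largest absolute value of a coefficient of $\pi$. By
interpolation at $0,q^{-2},q^{-1},1$, the coefficients of $\pi$ are
$O(1/m)$, and then $\pi(0)=o(1/m)$. Therefore
$\pi(q^{-j-1})=O(q^{-j}/m)$.

On $\G_{j+1}(x)\cap\G_{j+1}(y)$ we have $F\ge q^{-j-1}h^2$. Hence
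$$\sum_{L_j}h^2\le2q^{j+1}k_{j+1}\pi(q^{-j-1})=O(k_{j+1}/m)
=O(q^{-2j}mk_j).$$
\end{proof}

\begin{lemma}\label{lem:upper}
We have $g^tA_2g=o(m^5)$.
\end{lemma}

\begin{proof}
Define $H_j$ from $h$ as in Lemma \ref{lem:chain}. By Lemmas
\ref{lem:counts}, \ref{lem:decay} and the Cauchy--Schwarz inequality,
$H_j=O(q^{-j/2})$. Since $\theta_1\approx k/q$, Lemma \ref{lem:chain}
gives $H_j=[j]q^{1-j}H_1+o(1)$, and $[j]q^{1-j}\ge1$. So $H_1=o(1)$.
Therefore $g^tKg=k\sum gh=o(m^5)$.

Any two vertices of $L_1$ are within distance $3$. So on $L_1\times L_1$
the matrix $K$ differs from $q^{-3}J+(q-1)q^{-3}A_2$ by a matrix of norm
$O(m)$. Now use $\sum g=0$ and $\|g\|^2=O(m^3)$.
\end{proof}

\begin{lemma}\label{lem:lower}
We have
$$g^tA_2g\ge\sum_{y\in Q}\Bigl(\sum_{z\in\G(y)\setminus Q}g(z)\Bigr)^2
-O(m^4).$$
\end{lemma}

\begin{proof}
For $z,w\in L_1$ let $S_{zw}=|Q\cap\G(z)\cap\G(w)|$. The sum over $y$ in
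the lemma is $g^tSg$. Let $P$ be the orthogonal projection onto the span
of the $\hat y$ with $y\in Q$. The Gram matrix of these vectors has
inverse $\frac q{q-1}\bigl(I-\frac1{|Q|+q-1}J\bigr)$. Also
$\langle\hat z,\hat y\rangle$ is $q^{-1}$ or $q^{-2}$ according as $z,y$
are adjacent or not. From this we compute
$$\langle P\hat z,P\hat w\rangle=q^{-3}(1+(q-1)S_{zw})+O(1/m).$$
Let $G$ be $q^3/(q-1)$ times the Gram matrix of the vectors
$(I-P)\hat z$, $z\in L_1$. Its entries are $O(1)$, and
$$G_{zw}=\begin{cases}O(1/m)&\text{if }\partial(z,w)=3,\\
1-S_{zw}+O(1/m)&\text{if }\partial(z,w)=2.\end{cases}$$
By the Schur product theorem, the entrywise square $G\circ G$ is positive
semidefinite. We compare it with $A_2-S$. Fix $z$. At the $O(m^3)$
vertices $w$ with $\partial(z,w)=3$ the difference is $O(m^{-2})$. At the
$O(m^2)$ vertices with $\partial(z,w)=2$ and $S_{zw}\le1$ it is $O(1/m)$.
The remaining $w$ satisfy $\partial(z,w)\le1$ or $S_{zw}\ge2$. There are
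$O(m)$ of them, and the difference there is $O(1)$. So the symmetric
matrix $G\circ G-(A_2-S)$ has norm $O(m)$ on $L_1$, and the result
follows.
\end{proof}

\medskip
\noindent{\it Proof of Theorem \ref{thm:conc}\/}:
By (\ref{eq:mean}), each inner sum in Lemma \ref{lem:lower} equals
$(c-m)(\beta-c)+o(m^2)$. Comparison with Lemma \ref{lem:upper} gives the
first assertion. By (\ref{eq:mean}) again,
$$\|f_1\|^2=\sum\psi f_1-p_1\sum f_1=|Q|(c-m)(\beta-c)-p_1\sum f_1,$$
and this is $o(m^3)$ by Corollary \ref{cor:mass}. \hfill$\Box$

\medskip
\noindent Call $y\in Q$ {\it good} for $Q$ when
$\sum_{z\in\G(y)}f_1(z)^2\le\varepsilon m^2$. By Theorem \ref{thm:conc} we
may fix $\varepsilon=o(1)$, independent of $Q$, so that all but $o(m)$
vertices of $Q$ are good. If $y$ is good, then all but $o(m^2)$ of its
neighbours have exactly $\alpha+1$ neighbours in $Q$.

Theorem \ref{thm:conc} shows that $c_Q\approx\beta$ or $c_Q\approx m$. For
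$e>d$ we call $Q$ {\it big} or {\it small} accordingly.

\begin{corollary}\label{cor:types}
If $e=d$, then each edge lies in exactly two large cliques. If $e>d$, then
each edge lies in one big and one small clique and in no other large
clique, except that for $e=d+1$ it may instead lie in exactly $q+1$ large
cliques, all small.
\end{corollary}

\begin{proof}
The case $e=d$ is immediate from Lemma \ref{lem:cover}. Suppose $e>d$, and
that an edge lies in $a$ big and $b$ small cliques. By Lemma
\ref{lem:cover}, $a\rho+b=\rho+1$. So $(a,b)$ is $(1,1)$ or $(0,\rho+1)$.
In the second case $\rho\le q$ by Lemma \ref{lem:R}.
\end{proof}

\section{The exact local structure}

Recall that $\G$ is a counterexample to Theorem \ref{thm:main} or
\ref{thm:main2}. By Corollary \ref{cor:types}, {\it each edge of $\G$ lies
in exactly two large cliques.} We call their intersection the {\it cell}
of the edge. We call a triangle {\it loose} when it lies in no large
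clique. For $x,x'\in\G(y)$, the entry $R^y_{xx'}$ is $1$ if $x'$ is in the
cell of $yx$, it is $-1$ if $yxx'$ is a loose triangle, and it is $0$
otherwise.

\begin{lemma}\label{lem:cells}
A cell has at most $q+1$ vertices. An edge of a loose triangle is a cell,
and lies in no other loose triangle. If an edge lies in the large cliques
$Q,Q'$ and in $\epsilon$ loose triangles, then
\begin{equation}\label{eq:edge}
c_Q+c_{Q'}=\beta+m+|Q\cap Q'|-(\alpha+1)-\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
For the first assertion, apply Lemma \ref{lem:R} to the characteristic
vector of a cell with the vertex $y$ removed. Now let $xyz$ be loose, and
let $x'\in\G(y)$. Lemma \ref{lem:R} for the vectors $x'\pm(x+z)$ gives
$R^y_{xx'}=-R^y_{zx'}$. Suppose that the cell of $xy$ has a third vertex
$x'$. Then $yzx'$ is loose, and likewise so is $xzx'$. Now the vector
$x+y+x'$ violates Lemma \ref{lem:R} for $R^z$. So $xy$ is a cell, and by
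symmetry so is $yz$. A second loose triangle $xyz'$ would give
$R^y_{zz'}=1$, which is now impossible. To get (\ref{eq:edge}), count the
common neighbours of the edge.
\end{proof}

\begin{lemma}\label{lem:equal}
Assume $e=d$. Then $c_Q=\beta$ for every large clique $Q$.
\end{lemma}

\begin{proof}
Here $m=\beta$. Put $c=c_Q$ and $\eta=\beta-\alpha$, and let $y$ be good
for $Q$. Let $u$ be the characteristic vector of $Q\setminus\{y\}$ in
$\G(y)$, minus the constant $c/k$. By (F4),
$\eta\,u^t(\eta I-B)u\le\|(\eta I-B)u\|^2$. Evaluating both sides gives
$$\eta c(\beta-c)\Bigl(1-\frac\alpha\beta\Bigr)\le
c(\beta-c)^2\Bigl(1-\frac\alpha\beta\Bigr)^2+
\sum_{z\in\G(y)\setminus Q}\Bigl(\psi(z)-1-\frac{\alpha c}\beta\Bigr)^2 .$$
We have $0\le\beta-c=o(m)$, and the last sum is $o(m^2)$ since $y$ is
good. Hence $\beta-c=o(1)$. As $\beta-c$ is an integer, it is $0$.
\end{proof}

\begin{lemma}\label{lem:nbrs}
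Assume $e>d$. If a vertex $z$ outside a large clique $Q$ has at least two
neighbours in $Q$, then these neighbours form a cell.
\end{lemma}

\begin{proof}
Let $y,y'$ be two such neighbours. If $zyy'$ is not loose, then it lies in
the clique on $zy$ whose kind (big or small) is opposite to that of $Q$.
So if none of these triangles is loose, we are done. Suppose $zyy'$ is
loose and $y''$ is a third neighbour. By Lemma \ref{lem:cells}, $zy''y$
and $zy''y'$ are not loose. So they lie in the same large clique on
$zy''$, a contradiction. Thus the neighbours form the cell $\{y,y'\}$.
\end{proof}

\noindent We can now dispose of the Grassmann case. We use the theorem of
Ray-Chaudhuri and Sprague \cite{RCS}, \cite[Section 9.3]{BCN}, which
reads as follows. Consider a connected finite partial linear space in
which each line has at least $q^2+q+1$ points and each point is on more
than $q+1$ lines. Suppose that a point at distance $1$ from a line is on
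exactly $q+1$ lines that meet it. Suppose also that for points $y,w$ at
distance $2$, exactly $q+1$ lines on $y$ are at distance $1$ from $w$.
Then the collinearity graph is a Grassmann graph.

\begin{corollary}\label{cor:grass}
We have $\alpha=q-1$.
\end{corollary}

\begin{proof}
Suppose $\alpha=q$, so that $e>d$. Let $Q$ be big. By Lemmas
\ref{lem:cells} and \ref{lem:nbrs}, no term on the left of (\ref{eq:mean})
is positive. By (F2), the right side is nonnegative. So $c_Q=\beta$, and
each vertex at distance $1$ from $Q$ has $q+1$ neighbours in $Q$. Since
$c_2=(q+1)^2$, the big cliques satisfy the hypotheses of the above
theorem. So $\G$ is a Grassmann graph, and by its intersection numbers it
is the standard one. This contradicts the choice of $\G$.
\end{proof}

\noindent From now on $\alpha=q-1$. The case $q=2$ needs one extra step.

\begin{lemma}\label{lem:two}
Assume $q=2$ and $e>d$. If distinct vertices $x,y$ are both good for a
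large clique $Q$, then $xy$ lies in no loose triangle.
\end{lemma}

\begin{proof}
Suppose $xyz$ is loose. Let $Q'$ be the other large clique on $xy$. Let
$Z,Z'$ be the large cliques on $yz$, with $Z$ of the same kind as $Q$. By
Lemmas \ref{lem:cells} and \ref{lem:nbrs},
$$Q\cap Q'=\{x,y\},\quad Z\cap Z'=\{y,z\},\quad Q\cap Z'=Z\cap Q'=\{y\}.$$

Pick $x_1\in Q\setminus\{x,y\}$ and $x_2\in Q'\setminus\{x,y\}$ at random.
They are nonadjacent, and they have $c_2-2=4$ common neighbours outside
$Q\cup Q'$. Since $y$ is good for $Q$, all but $o(m^2)$ neighbours of $y$
have just one further neighbour in $Q$. By (\ref{eq:mean}) and Theorem
\ref{thm:conc}, there are $(1+o(1))k$ edges from $Q'\setminus\{y\}$ to
$\G(y)\setminus Q'$. Also $c_Qc_{Q'}\approx k$. So on average at most
$1+o(1)$ of the four common neighbours are adjacent to $y$, and the same
holds for $x$. Hence for some $x_1,x_2$ there is a common neighbour $w$ at
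distance $2$ from both $x$ and $y$.

Any two of the vectors $\bar Q,\bar Q',\bar Z,\bar Z'$ have inner product
$1/4+o(1)$, and each has squared norm $1/2+o(1)$. With
(\ref{eq:centre}) this shows that the vector
$$(\hat x-\bar Q-\bar Q')-(\hat z-\bar Z-\bar Z')$$
has norm $o(1)$. Its inner product with $\hat w$ gives
$$\langle\bar Z+\bar Z',\hat w\rangle=1/4+2^{-\partial(w,z)}+o(1).$$
The levels of $w$ for $Z$ and $Z'$ are $1$ or $2$. As $\partial(w,z)\le3$,
one of them is $1$, and so $\partial(w,z)\le2$. It follows that both
levels are $1$ and $\partial(w,z)=2$.

Suppose $w$ has level $1$ for $n_1$ big and $n_2$ small cliques through
$y$. These cliques lie within distance $2$ of $w$, and
$a_2+c_2\approx3(\beta+m)$. So $\rho n_1+n_2\le3(\rho+1)$. Each vertex of
$C(y,w)$ lies in one of these big cliques and one of these small cliques.
By Lemma \ref{lem:nbrs}, a cell through $y$ contains at most one vertex of
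$C(y,w)$. No vertex of $C(y,w)$ lies in $(Q\cup Z)\cap(Q'\cup Z')$. As
$x_1,x_2\in C(y,w)$, we get $n_1,n_2\ge3$, and therefore $n_1=n_2=3$. Now
$6=|C(y,w)|\le9-4$, a contradiction.
\end{proof}

\noindent For $e>d$ define $\delta(Q)=\beta-c_Q$ if $Q$ is big, and
$\delta(Q)=c_Q-m$ if $Q$ is small.

\begin{lemma}\label{lem:delta}
Assume $e>d$. Then $\delta$ takes the same value on all large cliques.
\end{lemma}

\begin{proof}
Let $y$ be good for $Q$. All but $o(m^2)$ neighbours $z$ of $y$ have
exactly $q$ neighbours in $Q$, all of them good. These form a cell whose
edges lie in no loose triangle, by Lemma \ref{lem:cells} if $q>2$ and by
Lemma \ref{lem:two} if $q=2$. So this cell is $Q\cap Q'$, where $Q'$ is
the clique on $yz$ of the kind opposite to $Q$. By (\ref{eq:edge}),
$\delta(Q')=\delta(Q)$.

Let $t$ be a value of $\delta$. Let $X_t$ (resp.\ $Y_t$) be the set of
vertices for which at least $0.99k$ incident edges lie in big (resp.\
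small) cliques with $\delta=t$. We have shown that the good vertices of a
big clique with $\delta=t$ lie in $Y_t$, and those of a small one lie in
$X_t$. So each vertex of $X_t$ has at least $0.98k$ neighbours in $Y_t$,
and vice versa. Both sets are nonempty. Let their densities in $X$ be $a$
and $b$, labelled so that $a\ge b$. By (F1), the eigenvalues other than
$k$ have absolute value at most $k/2$. The expander mixing inequality
gives
$$0.98a\le ab+\tfrac12\sqrt{ab(1-a)(1-b)}\le ab+\tfrac12a(1-b).$$
So $b\ge0.96$. The sets $X_t$ for distinct $t$ are disjoint, so there is
only one value $t$.
\end{proof}

\begin{theorem}\label{thm:local}
The following hold.
\begin{enumerate}
\item[(i)] There is no loose triangle, and each cell has $q$ vertices.
\item[(ii)] A vertex at distance $1$ from a large clique has exactly $q$
neighbours in it, and these form a cell.
\item[(iii)] The large cliques through a vertex $y$ fall into two
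families, one with cliques of size $q^e$ and one with cliques of size
$q^d$. Each neighbour of $y$ lies in one clique of each family. Any two
cliques from different families meet in a cell.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:equal} and \ref{lem:delta}, the equation
(\ref{eq:edge}) reads $|Q\cap Q'|=q+\epsilon$. If $\epsilon=1$ then
$|Q\cap Q'|=2$, which is impossible. This proves (i).

Suppose $e>d$. By Lemma \ref{lem:nbrs}, no term on the left of
(\ref{eq:mean}) is positive. For a big clique this forces $c_Q=\beta$. So
$\delta=0$, and all the terms vanish for every large clique. This gives
(ii) and (iii).

Suppose $e=d$. Then (ii) follows from (i), (F2) and Lemma
\ref{lem:equal}. Form the graph on the large cliques through $y$ in which
two are adjacent when they meet in a cell. By (ii), a vertex of this graph
is adjacent to exactly one end of each edge not containing it. So the
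graph is complete bipartite, which gives (iii).
\end{proof}

\section{Rows and columns}

For $\partial(y,w)=i\ge1$, let $U(y,w)$ and $V(y,w)$ be the sets of
cliques in the first and second family at $y$ that meet $C(y,w)$. For
$e=d$ the two families are for the moment ordered arbitrarily at each
vertex.

\begin{lemma}\label{lem:UV}
Let $\partial(y,w)=i\ge1$.
\begin{enumerate}
\item[(i)] Each of $U(y,w)$, $V(y,w)$ has $[i]$ members, and each member
meets $C(y,w)$ in $q^{i-1}$ vertices.
\item[(ii)] A neighbour of $y$ is within distance $i$ of $w$ if and only
if it lies in a member of $U(y,w)\cup V(y,w)$.
\item[(iii)] Any two members of $U(y,w)$ meet a common member of $V(y,w)$
inside $C(y,w)$, and vice versa. In particular $C(y,w)$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $i=1$ is clear, and we use induction. Let $Q$ be a member, and
$x\in Q\cap C(y,w)$. Then $Q$ has no vertex at distance $i-2$ from $w$. By
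(ii) for the pair $x,w$, the clique $Q$ has $1+(q-1)[i-1]=q^{i-1}$
vertices at distance $i-1$ from $w$. As $c_i=[i]q^{i-1}$, this gives (i).
The members together contain $[i](\beta+m)-\alpha[i]^2=a_i+c_i$ neighbours
of $y$, all within distance $i$ of $w$. This gives (ii).

Suppose two vertices $x,x'$ of $C(y,w)$ lie in one cell through $y$. By
(ii) for $x,w$, one of the two large cliques on $xx'$ has a vertex at
distance $i-2$ from $w$. Both contain $y$, so this is impossible. Thus
$C(y,w)$ is the edge set of a simple bipartite graph with parts $U(y,w)$
and $V(y,w)$. This graph is regular of degree $q^{i-1}>[i]/2$, which gives
(iii).
\end{proof}

\noindent By Lemma \ref{lem:UV}(ii), adjacent vertices at the same
distance from $w$ have a common neighbour closer to $w$. We use this
several times.

\begin{lemma}\label{lem:global}
The large cliques can be divided into {\rm rows} of size $q^e$ and {\rm
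columns} of size $q^d$, so that each edge lies in one row and one column.
\end{lemma}

\begin{proof}
Only the case $e=d$ needs proof. For an edge $xy$, its two cliques
identify the pair of families at $x$ with the pair at $y$. These
identifications are consistent around a triangle, since the triangle lies
in a large clique. Fix a vertex $w$. The sets $C(y,w)$ are connected, and
adjacent vertices equidistant from $w$ have a common closer neighbour. By
induction on $\partial(y,w)$, all geodesics from $w$ to $y$ induce the
same identification. The edges between equidistant vertices are then
consistent as well.
\end{proof}

\noindent From now on $U(y,w)$ consists of rows and $V(y,w)$ of columns.
We set $U(y,y)=\emptyset$. If a row $T$ is at distance $j$ from $y$, we
call its vertices {\it near} or {\it far} according as their distance from
$y$ is $j$ or $j+1$. By Lemma \ref{lem:UV} there are $q^j$ near vertices.

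We view the vertices and rows as a partial linear space. A {\it subspace}
is a nonempty connected set of vertices that contains every row which it
meets twice.

\begin{lemma}\label{lem:convex}
A subspace $\Sigma$ contains every geodesic between two of its vertices.
If $\Sigma$ has diameter $j$, then each of its vertices is on exactly
$[j]$ rows contained in $\Sigma$.
\end{lemma}

\begin{proof}
Let $u,v\in\Sigma$ be at distance $2$, and let $x,x'\in C(u,v)$ be
adjacent, with $x\in\Sigma$. The triangles $uxx'$ and $vxx'$ lie in
different large cliques, so one of them lies in a row. Hence
$x'\in\Sigma$. As $C(u,v)$ is connected, it is contained in $\Sigma$ as
soon as it meets $\Sigma$.

Fix $y\in\Sigma$, and call $v\in\Sigma$ {\it settled} when all geodesics
from $y$ to $v$ lie in $\Sigma$. We claim that $v\in\Sigma$ is settled if
some $s\in C(v,y)$ is. We use induction on $\partial(y,v)$. Let
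$s'\in C(v,y)$ be adjacent to $s$, and let $u$ be a common neighbour of
$s,s'$ closer to $y$. Then $u$ is settled, and
$s'\in C(u,v)\subseteq\Sigma$. By induction $s'$ is settled. The claim
follows since $C(v,y)$ is connected. By the claim, a neighbour in $\Sigma$
of a settled vertex is settled, whether it is closer to $y$, equally far,
or farther. So all vertices of $\Sigma$ are settled.

If $y\in\Sigma$ is on $n$ rows of $\Sigma$, then each column through $y$
meets $\Sigma$ in $1+(q-1)n$ vertices. So $n$ is the same for adjacent
vertices, and hence throughout $\Sigma$. Choose $y,w\in\Sigma$ at distance
$j$. The rows of $\Sigma$ through $y$ include $U(y,w)$. Any other row
through $y$ has a vertex at distance $j+1$ from $w$. So $n=[j]$.
\end{proof}

\section{Planes and $3$-spaces}

We now construct the subspaces of diameter $2$ and $3$.

\begin{lemma}\label{lem:inv1}
Let $T$ denote a row at distance $1$ from $y$. Then $U(y,v)$ is the same
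for all far vertices $v$ of $T$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of neighbours of $y$ at distance $1$ from $T$. Counting
the paths of length $2$ from $y$ to $T$ gives
$$qa_1+(q^e-q)c_2=q(q^e-1)+q|Y|.$$
So $|Y|=(q+1)q^e+q^d-O(1)$. Let $v\in T$ be far. By Lemma
\ref{lem:UV}(ii), the set $Y$ is covered by the members of $U(y,v)$ and
$V(y,v)$. Exactly one column in $V(y,v)$ meets $T$. Let $M$ be another
one. We show that $|M\cap Y|=O(1)$.

The neighbours of $v$ in $M$ form a cell $M\cap T'$, where $T'\ne T$ is a
row through $v$. Let $y'\in M\cap Y$ lie outside this cell. Then
$\partial(v,y')=2$ and $T,T'\in U(v,y')$. The neighbours of $y'$ in $T'$
form the cell $M\cap T'$. By Lemma \ref{lem:UV}(iii), $y'$ has a neighbour
$u\in T$ in one of the $q$ columns that join $v$ to this cell. There are
$O(1)$ such vertices $u$, and each has at most $q$ neighbours in $M$. So
$|M\cap Y|=O(1)$.

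It follows that each of the $q+1$ rows in $U(y,v)$ has $q^e-O(1)$ vertices
in $Y$. Any other row through $y$ has only $O(1)$. This description of
$U(y,v)$ does not involve $v$.
\end{proof}

\noindent Fix $y$, and call the sets $U(y,w)$ with $\partial(y,w)=2$ {\it
pencils}. A pencil consists of $q+1$ rows.

\begin{lemma}\label{lem:pencil}
Two distinct rows $Q_1,Q_2$ through $y$ lie in exactly one pencil.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of $w\in\G_2(y)$ with $Q_1,Q_2\in U(y,w)$. For
$w\in\Omega$, exactly one of the $q+1$ rows in $U(w,y)$ misses $Q_1$, and
likewise for $Q_2$. So at least $q-1$ of these rows meet both. There are
$(q^e-1)(q-1)$ rows that meet $Q_1$ and $Q_2$ outside $y$. Each has
$q^e-q$ far vertices, and these lie in $\Omega$. So
$0<|\Omega|\le(q^e-1)(q^e-q)$.

Let $w\in\Omega$, and let $T\in U(w,y)$ meet $Q_1$. For each far vertex
$w'$ of $T$, take the row in $U(w',y)$ that misses $Q_1$. These $q^e-q$
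rows are distinct. No two of them share a far vertex, since a vertex of
$\Omega$ is on only one row of this sort. By Lemma \ref{lem:inv1}, all
their far vertices give the pencil $U(y,w)$. So this pencil comes from at
least $(q^e-q)^2>|\Omega|/2$ vertices of $\Omega$, and it is unique.
\end{proof}

\noindent Call a set of rows through $y$ {\it closed} when it contains the
pencil through any two of its members.

\begin{lemma}\label{lem:inv}
Let $y$ denote a vertex and $T$ a row at distance $j$ from $y$.
\begin{enumerate}
\item[(i)] If $j\in\{1,2,3\}$, then distinct near vertices $s,s'$ of $T$
satisfy $U(y,s)\ne U(y,s')$.
\item[(ii)] If $j\in\{1,2\}$, then for every far $v\in T$ the set $U(y,v)$
is the smallest closed set containing $U(y,s)\cup U(y,s')$.
\item[(iii)] For $w\in\G_3(y)$ the set $U(y,w)$ is closed, and with its
pencils it forms a projective plane of order $q$.
\end{enumerate}
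\end{lemma}

\begin{proof}
For $j=1$, (i) is clear and (ii) follows from Lemma \ref{lem:pencil}.

Let $j\in\{2,3\}$, and assume (ii) for $j-1$ and all base vertices. We
prove (i) for $j$. Let $M$ be the column on $ss'$. Since
$T\notin U(s,y)$, Lemma \ref{lem:UV}(ii) shows that $M$ is at distance
$j-1$ from $y$. Two vertices of $M$ nearest to $y$ are joined by a row at
distance $j-2$ from $y$, by the same lemma. So all these nearest vertices
$u$ have the same set $U(y,u)$, which we call $H$. (For $j=3$ this uses
Lemma \ref{lem:inv1}.) We have $|H|=[j-1]$.

Let $Q\in U(y,s)\cap U(y,s')$. Then $Q$ is at distance $j-1$ from $s$. For
every $x\in Q$ at distance $j$ from $s$ we have $U(s,x)=U(s,y)$, by (ii)
for $j-1$. In particular $T\notin U(s,x)$. Since $\partial(s',x)\le j$, we
get $M\in V(s,x)$. So $x$ is at distance $j-1$ from one of the $O(1)$
vertices in which $M$ meets the rows of $U(s,y)$. Some such vertex $u$ is
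at distance $j-1$ from more than $q^{j-1}$ vertices of $Q$. Hence
$\partial(u,Q)\le j-2$, so $u$ is nearest to $y$ in $M$ and $Q\in H$. Thus
$|U(y,s)\cap U(y,s')|\le[j-1]$, which proves (i) for $j$.

In particular (i) holds for $j=2$. We now prove (iii). Let
$M\in V(w,y)$. As above, all $s\in M\cap C(w,y)$ give the same pencil
$U(y,s)\subseteq U(y,w)$. By Lemma \ref{lem:UV}(iii) and (i) for $j=2$,
distinct columns give distinct pencils. So the $[3]$ rows of $U(y,w)$
carry $[3]$ pencils. By Lemma \ref{lem:pencil} and a count of pairs, each
pair of these rows lies in one of these pencils. This gives (iii). A
projective plane is generated by any two of its lines, so (ii) holds for
$j=2$. Hence (i) holds for $j=3$.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $\partial(y,w)=i\in\{2,3\}$. Then
$$\Sigma(y,w)=\{v\in X: U(y,v)\subseteq U(y,w)\}$$
is a subspace of diameter $i$.
\end{lemma}

\begin{proof}
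This set contains the geodesics from its vertices to $y$, so it is
connected. Let a row $T$ at distance $j$ from $y$ meet it twice. If $j=0$
then $T\in U(y,w)$, so $T\subseteq\Sigma(y,w)$. Suppose $j\ge1$. If one of
the two vertices is far, then $j<i$, and $T\subseteq\Sigma(y,w)$ by Lemma
\ref{lem:inv}(ii). If both are near, then $j<i$ by Lemma
\ref{lem:inv}(i). Since $U(y,w)$ is closed, Lemma \ref{lem:inv}(ii) again
gives $T\subseteq\Sigma(y,w)$. Finally, $y$ is on $[i]$ rows of this
subspace, so its diameter is $i$ by Lemma \ref{lem:convex}.
\end{proof}

\noindent We recall the theorem of Sprague \cite{Spr}. In a partial linear
space, a {\it plane} is the subspace generated by two intersecting lines.
A {\it $3$-space} is the subspace generated by a plane and a line that
meets it in one point. A plane is a {\it net} when each of its points off
one of its lines is on exactly one line of the plane that misses it.
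Consider a finite connected partial linear space that contains a
$3$-space, and assume:
\begin{enumerate}
\item[(D1)] every plane is a net;
\item[(D2)] a nonempty intersection of two subspaces is connected;
\item[(D3)] two planes of a $3$-space with a common point have a second
common point.
\end{enumerate}
Then the space is an attenuated space. In particular its collinearity
graph is a bilinear forms graph.

\medskip
\noindent{\it Proof of Theorems \ref{thm:main} and \ref{thm:main2}\/}:
We check these conditions for the vertices and rows of $\G$. Condition
(D2) follows from Lemma \ref{lem:convex}. That lemma also shows that a
subspace properly contained in another has smaller diameter.

Two rows through $y$ lie in some $\Sigma(y,w)$ with $\partial(y,w)=2$. So
they generate it, and the planes have diameter $2$. In a plane, a vertex
off a row is at distance $1$ from it, since otherwise the far vertices
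would be at distance $3$. So $q$ of the $q+1$ rows of the plane through
this vertex meet the row, and exactly one misses it. This gives (D1).

Let a row $Q$ meet the plane $\Sigma(y,w)$ in $y$ alone. Then
$Q\notin U(y,w)$, so some $x\in Q$ is at distance $3$ from $w$. By Lemma
\ref{lem:convex}, $\Sigma(w,x)$ contains $y$, the plane and $Q$. So it is
the $3$-space that they generate, and the $3$-spaces have diameter $3$.
Now let $v$ be a vertex of a $3$-space. The rows of the $3$-space through
$v$ contain a pencil and a further row. By the argument just given and
Lemma \ref{lem:convex}, the $3$-space has a vertex $x$ at distance $3$
from some neighbour $w$ of $v$; we need such a vertex for $v$ itself. To
find one, take $u$ in the $3$-space with $\partial(v,u)=2$. Only $[2]$ of
the $[3]$ rows of the $3$-space through $u$ lie in $U(u,v)$, and any other
one contains a vertex $v'$ with $\partial(v,v')=3$. The rows of the
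$3$-space through $v$ are then exactly $U(v,v')$. By Lemma
\ref{lem:inv}(iii) they form a projective plane, in which any two pencils
share a row. This gives (D3).

By Sprague's theorem $\G$ is a bilinear forms graph. By its intersection
numbers it is $H_q(d,e)$. This contradicts the choice of $\G$, and both
theorems are proved. \hfill$\Box$

\section{Remarks}

In the language of Leonard systems, Theorem \ref{thm:main} says that for
$d\ge d_0$ and $e\ne d+1$, the Leonard system of $J_q(d+e,d)$ or
$H_q(d,e)$ is afforded by no other graph. The polynomials of
\cite[Section 16]{Ter24} enter through Lemma \ref{lem:sphere}, where only
their degrees matter.

\medskip
\noindent Two things are not done here. First, we have not computed $d_0$,
and our argument says nothing about small diameters. Second, we have not
classified the graphs with $e=d+1$. Sections 3--5 do apply to them. By
Corollary \ref{cor:types} and Theorem \ref{thm:main2}, what remains is to
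describe the graphs in which some edge lies in $q+1$ small cliques. The
twisted Grassmann graphs are of this sort. We do not know whether there
are others.

\end{document}
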